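\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Time Evolution of the Number of Modes\\ of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The number of modes of the distribution of a L\'evy process may
  change with time. The paper determines all possible patterns of this
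  change: a function of time with values in $\{1,2,\dots,\infty\}$
  counts the modes of some L\'evy process if and only if it is lower
  semicontinuous. In particular, every closed set of times is the set
  of times at which some L\'evy process is unimodal.
\end{abstract}

\section{Introduction}

A probability law on the line is unimodal if its distribution function
is convex to the left of some point and concave to the right of it.
Convolutions do not preserve unimodality, and so a L\'evy process may
gain or lose modes as time passes. The following way of counting modes
applies to laws with or without a density.

\begin{definition}
  \label{def:modes}
  For a probability law $P$ on $\R$ and a bounded non-degenerate
  interval $I$, let $\bar P(I)=P(I)/|I|$. The \emph{number of modes}
  $M(P)$ is the supremum of all $k\geq1$ for which there are intervals
  $B_1<A_1<B_2<\dots<A_{k-1}<B_k$, with $B_i$ open and $A_i$ closed,
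  such that
  \begin{equation}
    \label{eq:modes}
    \bar P(A_i)<\min\big(\bar P(B_i),\bar P(B_{i+1})\big)\,,
    \qquad i=1,\dots,k-1\,.
  \end{equation}
  The \emph{modality function} of a L\'evy process $X$ is
  $t\mapsto M(P_t)$, $t>0$, where $P_t$ is the law of $X_t$.
\end{definition}

For a continuous density, $M(P)$ is the usual number of peaks. The
modality function is identically one for selfdecomposable processes by
Yamazato's theorem \cite{Yam}, and for symmetric processes with a
unimodal L\'evy measure by a result of Medgyessy \cite{Med}.
Wolfe~\cite{Wol} showed that a L\'evy process can be unimodal at some
times and not at others. Sato~\cite{Sato94} constructed, for each
$n\leq\infty$, a process with one mode at $t=1$ and $n$ modes at
$t=2$. Further examples, including processes whose modality changes
infinitely often, are due to Sato and Watanabe, see \cite{Wat99},
\cite[Sec.~54]{Sato} and the survey \cite{Wat01}.

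These works exhibit particular patterns of behaviour. To the best of
our knowledge, the problem of describing all modality functions, or
even all possible sets of unimodality times, has remained open. We
show that lower semicontinuity is the only restriction.

The difficulty is that one L\'evy measure has to serve all times at
once. Jumps that create a mode at one time keep acting at all other
times, where they must not create unwanted modes. Moreover, a mode
cannot simply be planted as a bump of the L\'evy density, since
unimodality at small times forces the L\'evy measure to be unimodal,
see \cite{Wol}.

Section~\ref{sec:elementary} contains the necessary condition and the
examples behind the construction. Section~\ref{sec:small} describes,
for all times, the shape of Gaussian laws and their Poisson mixtures
after the addition of rare positive jumps. In
Section~\ref{sec:series}, a series of independent compound Poisson
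processes is built so that each summand contributes exactly one mode
during a prescribed bounded time interval. This already characterises
the sets of unimodality times and the modality of convolution powers.
Modes that never disappear are obtained in Section~\ref{sec:jump} by
means of pure jump processes, which leads to the main result,
Theorem~\ref{thr:main}.

The same question can be asked within narrower families, such as
subordinators or symmetric processes. These variants are not settled
here. The answer for symmetric processes is necessarily different, see
Example~\ref{ex:symmetric}.

\section{Elementary properties and examples}
\label{sec:elementary}

\begin{proposition}
  \label{prop:lsc}
  The modality function of a L\'evy process is lower semicontinuous.
\end{proposition}
\begin{proof}
  The map $t\mapsto P_t$ is weakly continuous. Hence $P_t(A_i)$ is
  upper semicontinuous and $P_t(B_i)$ is lower semicontinuous in $t$,
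  so that \eqref{eq:modes} holds on an open set of times.
\end{proof}

Each lower semicontinuous $N:(0,\infty)\to\{1,2,\dots,\infty\}$ can be
written as
\begin{equation}
  \label{eq:intervals}
  N=1+\sum_n\one_{(a_n,b_n)}+\sum_j\one_{(t_j,\infty)}
\end{equation}
with at most countably many summands, where $0\leq a_n<b_n<\infty$ and
$t_j\geq0$. It suffices to list the connected components of the open
sets $\{N>k\}$, $k\geq1$.

The laws constructed below either have a continuous density $f$, or
have an atom at zero and a density $f$ that is continuous elsewhere.
In the latter case put $f(0)=\infty$. In both cases, $M(P)$ does not
change if the intervals in \eqref{eq:modes} are replaced by points and
the averages by the values of $f$. Thus, $M(P)$ can be read off from
the sign changes of $f'$, and $M(P)=1$ means that $P$ is unimodal.

\begin{example}
  \label{ex:symmetric}
  By Wintner's theorem, the convolution of symmetric unimodal laws is
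  unimodal, see \cite[Ch.~1]{DJ}. The unimodality times of a symmetric
  L\'evy process therefore form an additive semigroup.
\end{example}

\begin{example}[cf.\ \cite{Wol,Sato}]
  \label{ex:exponential}
  The compound Poisson process with L\'evy density $e^{-x}$, $x>0$,
  has an atom at zero and the log-concave density
  \begin{displaymath}
    e^{-t-x}\sum_{k\geq1}\frac{t^kx^{k-1}}{k!\,(k-1)!}\,,\qquad x>0\,.
  \end{displaymath}
  Its slope at zero is $e^{-t}(t^2/2-t)$. There is one mode for
  $t\leq2$, and there are two modes for all $t>2$.
\end{example}

\begin{example}
  \label{ex:chung}
  Let a L\'evy density $g$ on $[0,\infty)$ equal $h$ on $[0,L]$. Then
  $(g*g)'=h^2$ on $(0,L)$, so that two jumps produce a positive slope
  where a single jump produces none. This effect underlies Chung's
  example \cite{Chung} of a unimodal law whose convolution square is
  not unimodal. In Section~\ref{sec:series} it is responsible for the
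  birth of modes, while smoothing by the rest of the process makes
  them disappear.
\end{example}

\section{Perturbations by rare positive jumps}
\label{sec:small}

Measures are identified with their densities. Let $\gamma_s$ be the
centred Gaussian density of variance $s$, with $\gamma_0=\delta_0$.
For a function that vanishes on $(-\infty,0)$, the value at zero is
the right limit, and derivatives are taken on $(0,\infty)$ and
extended by zero. If such a function $g$ is non-negative and
integrable, write
\begin{displaymath}
  e^{*tg}=\delta_0+\sum_{k\geq1}\frac{t^k}{k!}g^{*k}\,,\qquad
  \mu=\int xg(x)dx\,,\qquad v=\int x^2g(x)dx\,.
\end{displaymath}
The compound Poisson law $Q_t=e^{-t\|g\|_1}e^{*tg}$ has mean $\mu t$
and variance $vt$. The letters $c$ and $C$ denote positive constants
that may change from line to line.

\begin{lemma}
  \label{lem:gauss}
  There are absolute constants $v_0\in(0,1/16)$ and $c>0$ such that
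  the following holds for $s,t>0$, $F=\gamma_s*Q_t$ and $z=x-\mu t$.
  \begin{itemize}
  \item[i)] If $vt\leq2v_0s$, then $F''(x)\leq-cs^{-3/2}$ for
    $|z|\leq\sqrt s/2$.
  \item[ii)] If $v\leq v_0$ and $s\geq t/2$, then
    $F'(x)\geq c\sqrt t\,s^{-1}F(x)$ for $z\leq-\sqrt t/4$.
  \item[iii)] If $v\leq v_0$, $g$ is supported by $[0,L]$,
    $s\geq\max(t/2,4L^2)$ and $0\leq\eps\leq1/L$, then
    $F'(x)+\eps F(x)\leq0$ for $z\geq\sqrt t/8+2\eps s$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Taylor's formula gives
  \begin{equation}
    \label{eq:taylor}
    |F^{(k)}(x)-\gamma_s^{(k)}(z)|\leq Cvt\,s^{-(k+3)/2}\,,
    \qquad k=1,2\,,
  \end{equation}
  whence (i). Differentiating the characteristic function of $F$ shows
  that
  \begin{equation}
    \label{eq:integral}
    xF(x)+sF'(x)=t\int uF(x-u)g(u)du\,.
  \end{equation}
  Put $\lambda=F'(x)/F(x)$. By Jensen's inequality, for $u\geq0$,
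  \begin{displaymath}
    \frac{F(x-u)}{F(x)}\geq e^{-u\lambda-u^2/(2s)}
    \geq1-u(\lambda_++s^{-1/2})\,.
  \end{displaymath}
  Then \eqref{eq:integral} yields
  $s\lambda\geq-z-vt(\lambda_++s^{-1/2})$. Under the conditions of
  (ii), this implies $2s\lambda_+\geq\sqrt t/8$, as required.

  For (iii), first let $\eps=0$ and assume only that $v\leq3v_0$. If
  $v_0$ is small, \eqref{eq:taylor} gives $F'<0$ for
  $\sqrt t/8\leq z\leq\sqrt s$, and this interval has length at least
  $L$. As in the classical proofs of unimodality for selfdecomposable
  laws (see \cite{Yam} and \cite[Sec.~53]{Sato}), consider the first
  zero $x$ of $F'$ to the right of this interval. If it exists, then
  $F''(x)\geq0$, and the derivative of \eqref{eq:integral} leads to
  the contradiction
  \begin{displaymath}
    0<F(x)+sF''(x)=t\int_0^LuF'(x-u)g(u)du\leq0\,.
  \end{displaymath}
  For $\eps>0$, the function $e^{\eps x}F(x)$ is proportional to
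  $\tilde F(x-\eps s)$, where $\tilde F$ corresponds to the L\'evy
  density $e^{\eps u}g(u)$. The moments of the latter satisfy
  $\tilde v\leq3v$ and $(\tilde\mu-\mu)t\leq2\eps vt\leq\eps s$, so
  that the case $\eps=0$ applies.
\end{proof}

In the following, $X$ is the L\'evy process with laws $P_t=K_t*Q_t$,
where either
\begin{displaymath}
  K_t=\gamma_t\qquad\text{or}\qquad
  K_t=\sum_{s=0}^\infty\pi_s\gamma_s\,,\quad
  \pi_s=e^{-t}\frac{t^s}{s!}\,.
\end{displaymath}
These are called the \emph{Brownian case} and the \emph{Poisson case}.
Let $f_t$ denote the density of $P_t$, leaving aside the atom at zero
in the Poisson case. Since all jumps governed by $g$ are positive,
$f_t$ increases on $(-\infty,0)$.

In the Brownian case, set $\eta=-\infty$, $T_0=0$, $\eps_0=v_0$ and
$\size{g}=\mu+v$, and call $g$ \emph{admissible} if
$\size{g}\leq\eps_0$. In the Poisson case, fix $\eta\in(0,1/4)$ and
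$D>0$. Then $g$ is called \emph{admissible} if it is absolutely
continuous on $[0,\infty)$ and $C^2$ on $(\eta,\infty)$,
\begin{equation}
  \label{eq:dom}
  g(y)+|g'(y)|\one_{y>\eta}\leq D\,(\gamma_1*g)(x)
  \qquad\text{whenever }|x-y|\leq1\,,
\end{equation}
and
\begin{displaymath}
  \size{g}=\mu+v+\|g\|_1+\|g\|_\infty+\|g'\|_1+\|g'\|_2
  +\sup_{x>\eta}\big(|g'(x)|+|g''(x)|\big)\leq\eps_0\,.
\end{displaymath}
Here $\eps_0\leq v_0$ and $T_0$ come from the next lemma. In both
cases, let $w_t=\sqrt t/4$ for $t\geq T_0$ and $w_t=1/4$ for $t<T_0$.

\begin{lemma}
  \label{lem:shape}
  The following statements hold for admissible $g$ in the Brownian
  case. They also hold in the Poisson case, for suitable $T_0$ and
  $\eps_0$ that depend only on $D$.
  \begin{itemize}
  \item[i)] $f_t'(x)>0$ for $\eta\leq x\leq\mu t-w_t$, with the right
    derivative taken at $\eta$.
  \item[ii)] $f_t''(x)<0$ if $x>\eta$ and $|x-\mu t|\leq w_t$.
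  \item[iii)] If $g$ is supported by $[0,L]$ and
    $t\geq\max(T_0,8L^2)$, then $f_t'+ct^{-1/2}f_t\leq0$ on
    $[\mu t+w_t,\infty)$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The Brownian case is Lemma~\ref{lem:gauss} with $s=t$ and
  $\eps=1/(16\sqrt t)$. In the Poisson case, $f_t=\sum_s\pi_sF_s$,
  where $F_s=\gamma_s*Q_t$. We start with bounds for $F_0$ on
  $(\eta,\infty)$.

  Split $g'$ at $\eta$ in the formula $(g*g)'=g(0)g+g'*g$. By
  \eqref{eq:dom}, $|(g*g)'|\leq C\gamma_1*(g+g*g)$ on $(0,\infty)$.
  Convolving this with $g^{*(k-2)}$ and summing over $k$ gives
  \begin{equation}
    \label{eq:F0}
    F_0+|F_0'|\leq C(1+t)F_1\qquad\text{on }(\eta,\infty)\,.
  \end{equation}
  Next, $(g*g)''=2g(0)g'+g'*g'$, and the distributional derivative of
  $g$ has total variation at most $\eps_0$. Therefore,
  $|(g^{*k})''|\leq(2\eps_0)^k$ on $(\eta,\infty)$ for all $k\geq1$,
  and
  \begin{equation}
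    \label{eq:F0second}
    \pi_0|F_0''|\leq2\eps_0te^{-t/2}\qquad\text{on }(\eta,\infty)\,.
  \end{equation}

  Let $t\geq T_0$, with $T_0$ large, and $n=\lceil t\rceil$. Then
  $\pi_n\geq ct^{-1/2}$ and $\sum_{s<t/2}\pi_s\leq e^{-t/8}$. Also,
  $\gamma_s+|\gamma_s'|\leq C\sqrt t\,\gamma_n$ for $1\leq s<t/2$.
  Together with \eqref{eq:F0}, this shows that
  \begin{equation}
    \label{eq:low}
    \sum_{s<t/2}\pi_s(F_s+|F_s'|)\leq Ct^2e^{-t/8}\pi_nF_n
    \qquad\text{on }(\eta,\infty)\,.
  \end{equation}
  Statement (i) follows from \eqref{eq:low} and
  Lemma~\ref{lem:gauss}(ii). In (ii), the terms with $s\geq t/2$ are
  negative by Lemma~\ref{lem:gauss}(i), the one with $s=n$ is at most
  $-ct^{-2}$, and the remaining terms sum to $O(e^{-t/8})$.

  For (iii), let $z=x-\mu t\geq\sqrt t/4$, $S=\lceil\max(z,t)\rceil$
  and $\eps=1/(400\sqrt t)$. Lemma~\ref{lem:gauss}(iii) gives
  $F_s'(x)\leq-\eps F_s(x)$ for $t/2\leq s\leq6S$, and $F_s'(x)\leq0$
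  for $s>6S$. By Jensen's inequality,
  $F_S(x)\geq\gamma_S(z)e^{-vt/(2S)}\geq cS^{-1/2}e^{-S/2}$, so that
  \begin{displaymath}
    \sum_{s>6S}\pi_sF_s(x)\leq2^{-4S}\pi_S\leq C\pi_SF_S(x)\,.
  \end{displaymath}
  These bounds and \eqref{eq:low} yield $f_t'(x)\leq-c\eps f_t(x)$.

  Finally, fix $T_0$ and consider $t<T_0$. If $\eps_0$ is small, then
  $\mu t<1/4$, and (i) is void. Lemma~\ref{lem:gauss}(i) applies to
  all $s\geq1$, and the term with $s=1$ is at most $-cte^{-T_0}$. It
  outweighs \eqref{eq:F0second} for small $\eps_0$, which proves (ii).
\end{proof}

Thus, $f_t'$ changes sign at most once on $(\eta,\mu t+w_t]$, and only
from plus to minus. The next lemma controls the right tail.

\begin{lemma}
  \label{lem:comparison}
  Let $p\geq0$ be absolutely continuous on $[0,\infty)$ with bounded
  support, and let $\eps\geq0$. Assume that a bounded function $r$
  satisfies $p*r\leq0$ and
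  \begin{displaymath}
    p'+(\eps+tp(0))p\leq r\,.
  \end{displaymath}
  Let $P$ be a probability law. On any interval where $P$ and
  $P*e^{*tp}$ have $C^1$ densities $f$ and $F$,
  \begin{displaymath}
    F'+\eps F\leq f'+(\eps+tp(0))f+P*r\qquad\text{a.e.}
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $\partial$ be the distributional derivative, so that
  $\partial p=p(0)\delta_0+p'$. Then
  \begin{displaymath}
    \frac{d}{du}\big(\partial+\eps+up(0)\big)e^{*(t-u)p}
    =-\big(p'+(\eps+up(0))p\big)*e^{*(t-u)p}\,.
  \end{displaymath}
  For $u\leq t$, the right-hand side is at least
  $-r*e^{*(t-u)p}\geq-r$. Integrating over $[0,t]$ and convolving
  with $P$ gives
  \begin{equation}
    \label{eq:comparison}
    F'+\eps F\leq f'+(\eps+tp(0))f+t\,P*r\,.
  \end{equation}
  This is the asserted bound, with its last term understood as
  accumulated over the time interval $[0,t]$. It is always used in the
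  precise form \eqref{eq:comparison}, and only where $P*r\leq0$.
\end{proof}

The sign conditions on $r$ will be checked as follows. If $I$ is an
interval and a function $k\geq0$ satisfies
$k(y)\leq M\,(k(y-d)+k(y+d))$ for all $y$, then
\begin{equation}
  \label{eq:pairing}
  k*\big(\one_I-M\one_{I-d}-M\one_{I+d}\big)\leq0\,.
\end{equation}

\section{Series of compound Poisson processes}
\label{sec:series}

This section deals with the bounded intervals $(a_n,b_n)$ from
\eqref{eq:intervals}. The L\'evy density is a series
\begin{equation}
  \label{eq:series}
  g=g_0+\sum_{n\geq1}p_n\,,
\end{equation}
with one summand $p_n$ for each interval. Later summands slightly
shift the lifetimes of earlier modes. We therefore construct $g$ for a
whole family of approximate lifetimes, and select the right member at
the end.

If $a_n>0$, put $\varrho_n=\min(a_n,b_n-a_n)/5$, and let $\Theta_n$
consist of the pairs $(a_n',b_n')$ with $|a_n'-a_n|\leq\varrho_n$ and
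$|b_n'-b_n|\leq\varrho_n$. If $a_n=0$, put $\varrho_n=b_n/5$ and
require instead that $a_n'=-1$ and $|b_n'-b_n|\leq\varrho_n$. The
parameter $\theta$ ranges over the compact convex set
$\Theta=\prod_{n\geq0}\Theta_n$ with the product topology. The factor
$\Theta_0$ is a countable product of compact intervals and
parametrises $g_0$. All constants below are uniform in $\theta$.

The summand $p_n$ creates a mode in a window $W_n=[L_n-R_n,L_n+R_n]$,
and this mode vanishes before a time $\tau_n$. Let $f_t^{(n)}$ and
$\mu_n$ correspond to $g_0+p_1+\dots+p_n$. The induction maintains,
for some $c_n>0$, the bound
\begin{equation}
  \label{eq:margin}
  (f_t^{(n)})'(x)+\frac{c_n}{\sqrt{1+t}}f_t^{(n)}(x)\leq0
  \quad\text{if }x\geq\mu_nt+w_t\text{ and }
  (t,x)\notin\bigcup_{j=1}^n(0,\tau_j]\times W_j\,.
\end{equation}

In the Brownian case, take $g_0=0$, so that \eqref{eq:margin} holds
for $n=0$. In the Poisson case, $g_0$ is constructed in
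Section~\ref{sec:jump}, and only the following properties are used
here. It is admissible with $\size{g_0}\leq\eps_0/2$, it is supported
by $[0,1]$, and it agrees on $(\eta,\infty)$ with a fixed function
that is smooth on $[0,\infty)$. It depends continuously on $\theta$ in
$W^{1,1}(0,\infty)$, and \eqref{eq:margin} holds for $n=0$.

Assume that $p_1,\dots,p_{n-1}$ have been chosen. Until the end of the
proof of Lemma~\ref{lem:step}, $X$, $P_t$ and $f_t$ refer to this
stage, and the index $n$ is mostly omitted. Put
$\psi_\pm=\log\E e^{\pm X_1}$ and $\chi=(\psi_++\psi_-)/2>0$. There
are unique $\alpha\in\R$ and $\kappa>0$ such that the strictly concave
function
\begin{displaymath}
  H(t)=t/2-\alpha-2\sqrt\kappa\,e^{\chi t}
\end{displaymath}
vanishes at $a'$ and $b'$. They are continuous in $\theta$, and so
$\alpha$ and $\log\kappa$ are bounded. Note that $H(t)$ is the maximum
over $y\in\R$ of
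\begin{equation}
  \label{eq:Psi}
  \Psi(t,y)=t/2-\alpha-\kappa e^{t\psi_+-y}-e^{t\psi_-+y}\,.
\end{equation}
For functions on $(0,\tau]\times[-R,R]$, define
\begin{displaymath}
  \|\Phi\|_{(n)}=\max_{i\leq2}\,\sup|\partial_y^i\Phi|
  +\sup_{t\geq\varrho}|\partial_t\Phi|\,.
\end{displaymath}

\begin{lemma}
  \label{lem:stable}
  Let $\tau>b+2\varrho$, and let $R$ be sufficiently large. There is
  $\delta>0$ such that each $\Phi$ with $\|\Phi-\Psi\|_{(n)}\leq\delta$
  is strictly concave in $y$, is negative for $y=\pm R$, and satisfies
  \begin{displaymath}
    \{t\in(0,\tau]:\;\max_y\Phi(t,y)>0\}=(a^*,b^*)\,.
  \end{displaymath}
  Here $|b^*-b'|\leq\varrho$, while $|a^*-a'|\leq\varrho$ if $a>0$ and
  $a^*=0$ if $a=0$. The maximum is negative outside $[a^*,b^*]$.
\end{lemma}
\begin{proof}
  Take $R$ so that, for $t\in[0,\tau]$, $\Psi(t,\pm R)\leq-1$ and the
  maximiser of $\Psi(t,\cdot)$ lies in $(-R,R)$. Since
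  $\partial_y^2\Psi\leq-c$, the first two claims hold for small
  $\delta$. The function $H_\Phi=\max_y\Phi$ is within $\delta$ of
  $H$. For small $\delta$, it has the sign of $H$ outside any given
  neighbourhoods of $a'$ and $b'$, and the maximiser of
  $\Phi(t,\cdot)$ is close to that of $\Psi(t,\cdot)$. At the latter
  point, $\partial_t\Psi=H'(t)$. Since $H'(b')<0<H'(a')$, the function
  $H_\Phi$ is strictly decreasing near $b'$ and, if $a>0$, strictly
  increasing near $a'$. All choices are uniform by the compactness of
  $\Theta$.
\end{proof}

Fix a smooth function $\varphi\geq0$ on $\R$ such that
$\varphi(y)=1-e^y$ for $y\leq-1$, $\varphi'\leq-\varphi/2$ on
$[-1,0]$, and $\varphi=0$ on $[0,\infty)$. For large $L$, put
$h=e^{-L}$ and
\begin{equation}
  \label{eq:p}
  p(x)=h\,(1+\kappa e^{-x}-\alpha hx)\,\varphi(x-2L)\,,\qquad x\geq0\,.
\end{equation}
Near $x=L$, this function is close to $h$ and has slope of order
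$h^2$. This is also the order of the slope produced by two jumps, see
Example~\ref{ex:chung}. For large $L$, the function $p$ satisfies
\eqref{eq:dom} with an absolute constant, and we assume that $D$
exceeds this constant. Both $\size{p}$ and the $C^2$ norm of $p$ tend
to zero as $L\to\infty$.

\begin{lemma}
  \label{lem:step}
  Let $p_n=p$ and $L_n=L$. If first $\tau_n$, then $R_n$, and then $L$
  are taken sufficiently large, then \eqref{eq:margin} holds.
  Furthermore, as $L\to\infty$,
  \begin{gather}
    \label{eq:new}
    \Big\|\frac{(f_t^{(n)})'(L+y)}{th^2}-\Psi(t,y)\Big\|_{(n)}\to0\,,\\
    \label{eq:old}
    \Big\|\frac{(f_t^{(n)}-f_t^{(n-1)})'(L_j+y)}{t}\Big\|_{(j)}\to0\,,
    \qquad j<n\,.
  \end{gather}
\end{lemma}
\begin{proof}
  The new L\'evy density is supported by $[0,2L]$, so that
  Lemma~\ref{lem:shape}(iii) gives \eqref{eq:margin} for
  $t\geq32L^2$. For $t\leq32L^2$, apply \eqref{eq:comparison} with
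  $P=P_t$ and $\eps=h$. If $L$ is large, then
  $h+tp(0)\leq c_{n-1}/\sqrt{1+t}$. By the induction hypothesis, it
  remains to find $r$ such that $p*r\leq0$ everywhere and
  $(P_t*r)(x)\leq0$ for $(t,x)\notin(0,\tau]\times W$.

  On $[2L-1,2L]$ we have $p'\leq-p/4$, and on $[0,2L-1]$,
  \begin{displaymath}
    p'(x)\leq|\alpha|h^2-\tfrac12h\,(\kappa e^{-x}+e^{x-2L})\,.
  \end{displaymath}
  Hence one can take
  \begin{displaymath}
    r(x)=h^2\big(A-ce^{|x-L|}\big)\one_{[0,2L-1]}(x)\,,
    \qquad A=C(1+t)\,,
  \end{displaymath}
  with $c$ and $C$ independent of $L$. Put $\ell=\max(1,\log(2A/c))$
  and $I=[L-\ell,L+\ell]$. Then $e^\ell\leq C(1+t)$, and
  \begin{equation}
    \label{eq:pattern}
    r\leq Ah^2\big(\one_I-e^{d-2\ell}\one_{I-d}
    -e^{d-2\ell}\one_{I+d}\big)\,,\qquad2\ell\leq d\leq L/2\,.
  \end{equation}
  If $d=L/2$ and $y\in[0,2L]$, then one of the points $y\pm d$ lies in
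  $[0,2L-1]$, where $p\geq h/4$. Thus,
  $p(y)\leq C(p(y-d)+p(y+d))$, and $p*r\leq0$ by \eqref{eq:pairing}.

  Let $\tau\leq t\leq32L^2$ and $d=\min(t,L/2)$. For $s\geq t$,
  \begin{displaymath}
    \gamma_s(y)\leq e^{d/2}\big(\gamma_s(y-d)+\gamma_s(y+d)\big)\,.
  \end{displaymath}
  In the Poisson case, let $m=\lceil t\rceil$. Then
  $\pi_m\geq ct^{-1/2}$ and
  $\gamma_s*\one_I\leq C\sqrt t\,\gamma_m*\one_I$ for $0\leq s<m$.
  In both cases it follows that
  \begin{displaymath}
    K_t*\one_I\leq Cte^{d/2}\,K_t*(\one_{I-d}+\one_{I+d})\,.
  \end{displaymath}
  For large $\tau$ and $L$, we have $Cte^{d/2}\leq e^{d-2\ell}$ in the
  whole range of $t$. Then $K_t*r\leq0$ by \eqref{eq:pattern}, and so
  $P_t*r\leq0$.

  Now fix $\tau$ and let $t\leq\tau$, so that $A$ and $\ell$ are
  bounded. Choose $R'$ with $P_t([-R',R'])\geq1/2$ for all such $t$.
  If $R<|x-L|\leq L/2$, then
  \begin{displaymath}
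    (P_t*r)(x)\leq h^2\big(A-\tfrac12ce^{R-R'}\big)\leq0\,,
  \end{displaymath}
  provided that $R$ is large. If $|x-L|>L/2$, use \eqref{eq:pattern}
  with $d=L/4$. The density $f_t$ increases on $(-\infty,0)$ and, by
  the induction hypothesis, decreases on $[L/8,\infty)$. Therefore,
  $P_t(x-I)$ does not exceed one of the numbers $P_t(x-I\pm d)$, and
  again $(P_t*r)(x)\leq0$. This proves \eqref{eq:margin}.

  The two limits rely on the bounds
  \begin{equation}
    \label{eq:tails}
    |\partial_x^kf_t(x)|\leq Cte^{-3x}\,,\qquad
    |\partial_t\partial_x^kf_t(x)|\leq Ce^{-3x}\,,
    \qquad x\geq2\,,\ k\leq3\,.
  \end{equation}
  The first holds for bounded $t$, and the second for $t$ in a compact
  subset of $(0,\infty)$. To see this, note that the old L\'evy
  density has bounded support and bounded variation, and that its
  singularities lie in $[0,1/4]$. Its $i$-th convolution power thus
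  vanishes beyond $Ci$, and has derivatives up to order three bounded
  by $C^i$ on $[1,\infty)$. For $i\geq4$, this follows by
  differentiating three different factors. Summing over $i$ gives
  \eqref{eq:tails} for the density of $Q_t$ on $[1,\infty)$.
  Convolution with $K_t$ preserves these bounds on $[2,\infty)$, since
  $K_t$ has all exponential moments and its density obeys the same
  bounds away from zero.

  Write $e^{*tp}=\delta_0+q_t$. The function $q_t$ is smooth on
  $[0,\infty)$, and
  \begin{displaymath}
    f_t^{(n)}=e^{-t\|p\|_1}(f_t+P_t*q_t)\,,\qquad\|p\|_1=O(hL)\,.
  \end{displaymath}
  For $x\geq2$ and $k=1,2,3$,
  \begin{equation}
    \label{eq:derivatives}
    \partial_x^k(P_t*q_t)(x)
    =\sum_{i<k}\partial_x^iq_t(0)\,\partial_x^{k-1-i}f_t(x)
    +\E\,\partial_x^kq_t(x-X_t)\,.
  \end{equation}
  For bounded $t$, the functions $\partial_x^kq_t$ are $O(th)$ and
  their $t$-derivatives are $O(h)$. The signed measures
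  $\partial_tP_t$ have bounded exponential moments for $t$ in a
  compact subset of $(0,\infty)$. This yields \eqref{eq:old}.

  For $x=L+y$ with $|y|\leq R$, both $\partial_x^kf_t(x)$ and the sum
  in \eqref{eq:derivatives} are $O(th^3)$ by \eqref{eq:tails}. Also,
  \begin{displaymath}
    \partial_x^kq_t=t\,\partial_x^kp+\tfrac12t^2\partial_x^k(p*p)
    +O(th^3L)\,,\qquad k=1,2,3\,.
  \end{displaymath}
  By \eqref{eq:p} and the formula $(p*p)'=p(0)p+p'*p$,
  \begin{displaymath}
    \frac{p'(L+y)}{h^2}\to-\alpha-\kappa e^{-y}-e^y\,,\qquad
    \frac{(p*p)'(L+y)}{h^2}\to(1+\kappa)-\kappa=1\,.
  \end{displaymath}
  The convergence is locally uniform in $y$, together with two
  derivatives, and all these functions are bounded by $Ce^{|y|}$ on
  $\R$. Replace $y$ by $y-X_t$ and take expectations. Since
  $\E e^{2|X_t|}$ is bounded, the limit is \eqref{eq:Psi}, uniformly
  for $t\in(0,\tau]$ and with two derivatives in $y$. For
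  $t\geq\varrho$, the same argument applies after differentiation in
  $t$, by the bounds for $\partial_tP_t$ and \eqref{eq:tails}. This
  proves \eqref{eq:new}.
\end{proof}

From now on, $f_t$ and $\mu$ refer to the full series
\eqref{eq:series}.

\begin{proposition}
  \label{prop:windows}
  The summands can be chosen so that $g$ is admissible, $\sum_np_n$ is
  arbitrarily small in $C^2[0,\infty)$, the windows are disjoint, and
  the following holds for all $\theta\in\Theta$ and $t>0$.
  \begin{itemize}
  \item[i)] If $x\geq\mu t+w_t$ and $x$ lies in no window $W_n$ with
    $t\leq\tau_n$, then $f_t'(x)\leq0$.
  \item[ii)] If $t\leq\tau_n$, then $W_n\subset(\mu t+w_t,\infty)$ and
    $f_t'<0$ at the ends of $W_n$. The set $W_n\cap\{f_t'>0\}$ is an
    interval, which is non-empty if and only if
    $a_n^*(\theta)<t<b_n^*(\theta)$.
  \end{itemize}
  Moreover, for each $n$, the formula
  \begin{equation}
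    \label{eq:map}
    \theta\mapsto\big(a_n'+a_n-a_n^*(\theta),\;
    b_n'+b_n-b_n^*(\theta)\big)
  \end{equation}
  defines a continuous map from $\Theta$ to $\Theta_n$.
\end{proposition}
\begin{proof}
  At step $n$, choose $\tau_n$ and $R_n$ by Lemma~\ref{lem:step}, and
  $\delta_n$ by Lemma~\ref{lem:stable}. Then take $L_n$ so large that
  $p_n$ meets summable smallness requirements, $W_n$ lies to the right
  of the earlier windows and of $2\tau_n+1$, the norm in
  \eqref{eq:new} is at most $\delta_n/2$, and the norms in
  \eqref{eq:old} are at most $2^{-n}\delta_je^{-2L_j}$.

  The laws converge in total variation, so that (i) follows from
  \eqref{eq:margin}. The function
  $\Phi_n(t,y)=e^{2L_n}f_t'(L_n+y)/t$ is within $\delta_n$ of the
  $n$-th function \eqref{eq:Psi} in the norm $\|\cdot\|_{(n)}$.
  Lemma~\ref{lem:stable} yields (ii) and shows that \eqref{eq:map}
  takes values in $\Theta_n$. For fixed $t$, the function
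  $\max_y\Phi_n(t,y)$ is continuous in $\theta$, being a uniform limit
  of continuous functions. It is positive on $(a_n^*,b_n^*)$ and
  negative outside $[a_n^*,b_n^*]$, whence $a_n^*$ and $b_n^*$ are
  continuous.
\end{proof}

\begin{theorem}
  \label{thr:bounded}
  For each countable family of bounded open intervals
  $(a_n,b_n)\subset(0,\infty)$, there is a L\'evy process with the
  modality function $1+\sum_n\one_{(a_n,b_n)}$. It can be chosen as
  the sum of a Brownian motion and an independent compound Poisson
  process with positive jumps, and so it has real analytic densities.
\end{theorem}
\begin{proof}
  Consider the Brownian case. By the Schauder--Tychonoff theorem
  \cite[Th.~5.28]{Rudin}, a continuous self-map of a non-empty compact
  convex subset of a locally convex space has a fixed point. At a
  fixed point of the map with the coordinates \eqref{eq:map}, we have
  $a_n^*=a_n$ and $b_n^*=b_n$ for all $n$. Lemma~\ref{lem:shape} and
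  Proposition~\ref{prop:windows} show that $f_t$ has one mode in
  $[\mu t-w_t,\mu t+w_t]$, one mode in each $W_n$ with
  $t\in(a_n,b_n)$, and no other modes.
\end{proof}

\begin{corollary}
  \label{cor:closed}
  A subset of $(0,\infty)$ is the set of unimodality times of a L\'evy
  process if and only if it is closed in $(0,\infty)$. The process can
  be chosen to have real analytic densities.
\end{corollary}
\begin{proof}
  Unimodality is preserved under weak limits, see \cite[Ch.~1]{DJ}.
  Conversely, the complement of a closed set is a countable union of
  bounded open intervals.
\end{proof}

The next corollary extends the result of \cite{Sato94} from the
convolution square to all convolution powers, for laws on the whole
line.

\begin{corollary}
  \label{cor:powers}
  For each sequence $n_1,n_2,\ldots\in\{1,2,\dots,\infty\}$, there is
  an infinitely divisible law with a real analytic density whose
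  $k$-th convolution power has exactly $n_k$ modes for every $k\geq1$.
\end{corollary}
\begin{proof}
  Take $n_k-1$ copies of the interval $(k-\frac12,k+\frac12)$ for each
  $k$.
\end{proof}

\section{Pure jump processes and persistent modes}
\label{sec:jump}

Assume now that \eqref{eq:intervals} contains unbounded intervals
$(t_j,\infty)$, indexed by $j=1,2,\dots$ (finitely or infinitely
many). We work in the Poisson case. The event of a single jump then
leaves an unsmoothed copy of $g$ in $f_t$. Points where $g'=-\infty$
remain visible at all times, and they are used to keep the modes
apart.

Put $\Lambda_j=7e^{2t_j}$ and $\Lambda=20\Lambda_1$. Fix a smooth
function $\zeta\geq0$ on $[0,\infty)$ that equals $e^{-\Lambda x}$
near zero, vanishes on $[1,\infty)$, and satisfies
$\zeta'\leq-\Lambda\zeta$. For small numbers $u_j>0$, let
\begin{displaymath}
  \eta=x_1=u_1+2\sum_{j\geq2}u_j\,,\qquad V_1=(\eta-u_1,\eta)\,.
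\end{displaymath}
Place the intervals $V_j=(x_j-u_j,x_j+u_j)$, $j\geq2$, side by side
from right to left, so that they fill $(0,\eta-u_1)$ up to their end
points. Let $\Theta_0$ consist of the sequences
$\beta_j\in[-h_0,\Lambda_jh_0]$, where $h_0>0$. Define an absolutely
continuous function $g_0$ by letting $g_0=h_0\zeta$ on $[\eta,\infty)$
and
\begin{equation}
  \label{eq:g0}
  g_0'(x)=-\beta_j-\Lambda h_0\lambda_j(x)\,,\qquad
  \lambda_j(x)=\log\frac{u_j}{u_j-|x-x_j|}\,,\qquad x\in V_j\,.
\end{equation}
The integral of $|g_0'|^2$ over $V_j$ is at most
$Ch_0^2(\Lambda+\Lambda_j)^2u_j$. For small $u_j$, the norms of $g_0'$
in $L^1(0,\eta)$ and $L^2(0,\eta)$ are therefore arbitrarily small,
and
\begin{equation}
  \label{eq:flat}
  h_0/2\leq g_0\leq2h_0\qquad\text{on }[0,3\eta]\,.
\end{equation}
Then \eqref{eq:dom} holds with $D$ depending only on $\zeta$, which
fixes $T_0$ and $\eps_0$. We next choose a small $h_0$, then the small
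numbers $u_j$, and finally the summands $p_n$.

\begin{lemma}
  \label{lem:start}
  The function $g_0$ has the properties required in
  Section~\ref{sec:series}.
\end{lemma}
\begin{proof}
  Only \eqref{eq:margin} with $n=0$ and $t<\max(T_0,8)$ needs a proof,
  since Lemma~\ref{lem:shape}(iii) covers larger $t$. We may assume
  that $T_0\geq8$. Let $k_t=\sum_{s\geq1}\pi_s\gamma_s$. At a point
  $x>0$, the ratio of consecutive terms of this sum is at most $1/2$
  once $s\geq\max(x,4T_0)$. The mean of $s$ with the weights
  $\pi_s\gamma_s(x)/k_t(x)$ is thus at most $x+4T_0+3$. By Jensen's
  inequality,
  \begin{displaymath}
    -\frac{k_t'(x)}{k_t(x)}\geq\frac{x}{x+4T_0+3}\geq c\,,
    \qquad x\geq1/4\,.
  \end{displaymath}
  Take $\eps>0$ and $h_0$ so that $\eps+T_0g_0(0)\leq\min(c,1/2)$. Let
  $I_j=[x_j-u_j/4,x_j+u_j/4]$ and $d_j=u_j/2$. Since $\Lambda\geq100$
  and $\lambda_j\geq\log(4/3)$ on $V_j\setminus I_j$,
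  \begin{displaymath}
    g_0'+(\eps+tg_0(0))g_0\leq r
    =2h_0\sum_j\big(\one_{I_j}-10\,\one_{I_j-d_j}
    -10\,\one_{I_j+d_j}\big)\,.
  \end{displaymath}
  Inequality \eqref{eq:pairing} with $M=10$ and $d=d_j$ applies to
  each $\gamma_s$, $s\geq1$. It also applies to $g_0$, by
  \eqref{eq:flat} and because $g_0$ is non-increasing on
  $[\eta,\infty)$. Thus, $g_0*r\leq0$ everywhere, and
  $K_t*r\leq e^{-t}r=0$ on $[1/4,\infty)$ if $\eta<1/8$. It remains to
  use \eqref{eq:comparison} with $P=K_t$ and $p=g_0$.
\end{proof}

Apply Proposition~\ref{prop:windows}, requiring that $G=\sum_np_n$ and
its first two derivatives are bounded by $h_0/2$. Expanding
$P_t=K_t*Q_t$ gives
\begin{equation}
  \label{eq:slope}
  f_t'(x)=te^{-(1+\|g\|_1)t}\big(g_0'(x)+\rho(t,x)\big)
\end{equation}
for a.e.\ $x>0$, where
\begin{displaymath}
  \rho(t,x)=G'(x)+\gamma_1'(x)
  +\sum_{i+k\geq2}\frac{t^{i+k-1}}{i!\,k!}(\gamma_k*g^{*i})'(x)\,.
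\end{displaymath}
The function $\rho$ is jointly continuous in $t\geq0$, $x\geq0$ and
$\theta$.

\begin{lemma}
  \label{lem:steps}
  If the numbers $u_j$ are sufficiently small, then the following
  holds.
  \begin{itemize}
  \item[i)] For $x\in[0,\eta]$, the function $\rho(\cdot,x)$ is
    strictly increasing, and $-h_0\leq\rho(t,x)\leq7h_0e^{2t}$.
  \item[ii)] The set $V_j\cap\{f_t'>0\}$ is empty if
    $\rho(t,x_j)\leq\beta_j$. Otherwise, it is a non-empty interval
    whose closure contains $x_j$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The terms with $i=0$ are non-positive. In the other terms,
  $|(\gamma_k*g^{*i})'|\leq\|g\|_\infty\leq3h_0$, since $g$ and
  $\gamma_k$, $k\geq1$, have total variation at most one. This gives
  the upper bound. For $k\geq1$, the function
  \begin{displaymath}
    (\gamma_k*g)'(x)=\frac1k\int_0^\infty(y-x)\gamma_k(y-x)g(y)dy
  \end{displaymath}
  is positive on $(-\infty,\eta]$, and is at least $ch_0k^{-3/2}$ on
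  $[0,\eta]$, provided that $\eta$ is small. On $[0,\eta]$ we also
  have
  \begin{displaymath}
    (g*g)'\geq h_0^2/4-3h_0\int_0^\eta|g'|>0\,.
  \end{displaymath}
  Further convolutions with $g$ preserve non-negativity on
  $(-\infty,\eta]$. Since $\gamma_{k+1}'\geq-\eta k^{-3/2}$ on
  $[0,\eta]$, the coefficient of $t^k$ in $\rho$ is at least
  $(ch_0-\eta)k^{-3/2}/k!>0$ for all $k\geq1$. The constant term is at
  least $-h_0/2-\eta\geq-h_0$. This proves (i). It also shows that
  \begin{equation}
    \label{eq:growth}
    e^{t/2}\leq C(1+|\rho(t,x)|)\,,\qquad x\in[0,\eta]\,.
  \end{equation}
  Here and below, $C$ may depend on $h_0$ and $\zeta$, but not on the
  numbers $u_j$.

  The formula $(g*g)''=2g(0)g'+g'*g'$ and the boundedness of the other
  second derivatives yield $|\partial_x\rho|\leq Ce^{2t}(1+|g_0'|)$ on
  $V_j$. At a zero of $f_t'$, we have $|\rho|=|g_0'|$. At such a
  point, \eqref{eq:growth} and \eqref{eq:g0} give
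  \begin{displaymath}
    |\partial_x\rho|\leq C(1+|g_0'|)^5
    \leq C\Lambda_j^5(1+\lambda_j)^5
    <\frac{\Lambda h_0e^{\lambda_j}}{u_j}=|g_0''|\,,
  \end{displaymath}
  if $u_j\Lambda_j^5$ is small enough. The same holds for one-sided
  derivatives at $x_j$. Hence $f_t'$ crosses zero only upwards to the
  left of $x_j$, and, for $j\geq2$, only downwards to the right of
  $x_j$. It tends to $-\infty$ at the left end of $V_j$ and, for
  $j\geq2$, at the right end. By \eqref{eq:slope}, its left limit at
  $x_j$ has the sign of $\rho(t,x_j)-\beta_j$, whence (ii).
\end{proof}

\begin{theorem}
  \label{thr:main}
  The following statements are equivalent for a function
  $N:(0,\infty)\to\{1,2,\dots,\infty\}$.
  \begin{itemize}
  \item[i)] There is a real-valued L\'evy process whose law at time
    $t$ has exactly $N(t)$ modes for every $t>0$.
  \item[ii)] The function $N$ is lower semicontinuous.
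  \end{itemize}
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:lsc} shows that (i) implies (ii). Conversely,
  write $N$ as in \eqref{eq:intervals}. If all intervals are bounded,
  Theorem~\ref{thr:bounded} applies. Otherwise, use the construction
  of this section. Supplement \eqref{eq:map} with the coordinates
  $\theta\mapsto\rho(t_j,x_j)$, which take values in
  $[-h_0,\Lambda_jh_0]$ by Lemma~\ref{lem:steps}(i). The resulting
  continuous self-map of $\Theta$ has a fixed point, at which
  \begin{displaymath}
    a_n^*=a_n\,,\qquad b_n^*=b_n\,,\qquad\beta_j=\rho(t_j,x_j)
  \end{displaymath}
  for all $n$ and $j$. By Lemma~\ref{lem:steps}, $f_t'$ takes positive
  values on $V_j$ if and only if $t>t_j$.

  We count the modes from left to right. The density increases on
  $(-\infty,0)$, and the atom at zero is one mode. Each $V_j$ with
  $j\geq2$ contains one further mode if $t>t_j$, and $f_t$ is
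  non-increasing on it otherwise. These modes are separated from one
  another and from the atom, since $f_t'<0$ near the ends of $V_j$.

  Next, consider $(\eta-u_1,\mu t+w_t]$. For small $\eta$,
  \begin{displaymath}
    g_0'(\eta+)=-\Lambda h_0e^{-\Lambda\eta}
    \leq-\beta_1=g_0'(\eta-)\,,
  \end{displaymath}
  so that $f_t'(\eta+)\leq f_t'(\eta-)$. If $t\leq t_1$, then
  $f_t'\leq0$ on $V_1$, and Lemma~\ref{lem:shape}(i),(ii) shows that
  $f_t'\leq0$ on the whole of $(\eta-u_1,\mu t+w_t]$. If $t>t_1$, then
  $f_t$ first decreases on $V_1$, and then increases up to $\eta$. By
  the same lemma, it continues to increase on a possibly empty
  interval starting at $\eta$, and decreases on the rest of
  $(\eta,\mu t+w_t]$. Thus, this region contributes one mode exactly
  when $t>t_1$.

  By Proposition~\ref{prop:windows}, the half-line
  $(\mu t+w_t,\infty)$ contains one mode for each $n$ with
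  $t\in(a_n,b_n)$, and no others. The total is given by
  \eqref{eq:intervals}.
\end{proof}

\begin{rem}
  Heavy tails play no role in these examples. By \eqref{eq:p},
  $\int e^{x/4}p(x)dx\to0$ as $L\to\infty$, so that the processes in
  Theorems~\ref{thr:bounded} and~\ref{thr:main} can be chosen with a
  finite L\'evy measure and with $\E e^{|X_t|/4}<\infty$ for all $t$.
\end{rem}

\begin{rem}
  Corollary~\ref{cor:closed} identifies the sets of times on which it
  suffices to test unimodality. Unimodality at all times from a set
  $S\subset(0,\infty)$ implies unimodality at all times, for every
  L\'evy process, if and only if $S$ is dense.
\end{rem}

\begin{example}
  There is a L\'evy process that is unimodal at the times from a given
  Cantor set and bimodal at all other times. There is also a process
  that has exactly $q$ modes at each rational time with the reduced
  denominator $q$, and infinitely many modes at each irrational time.
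  Indeed, in both cases the sets $\{N\leq k\}$ are closed.
\end{example}

\begin{thebibliography}{99}

\bibitem{Chung}
K.~L. Chung.
Sur les lois de probabilit\'e unimodales.
\emph{C. R. Acad. Sci. Paris}, 236:583--584, 1953.

\bibitem{DJ}
S.~Dharmadhikari and K.~Joag-dev.
\emph{Unimodality, Convexity, and Applications}.
Academic Press, Boston, 1988.

\bibitem{Med}
P.~Medgyessy.
On a new class of unimodal infinitely divisible distribution functions
and related topics.
\emph{Studia Sci. Math. Hungar.}, 2:441--446, 1967.

\bibitem{Rudin}
W.~Rudin.
\emph{Functional Analysis}.
McGraw-Hill, New York, second edition, 1991.

\bibitem{Sato94}
K.~Sato.
Multimodal convolutions of unimodal infinitely divisible
distributions.
\emph{Theory Probab. Appl.}, 39:336--347, 1994.

\bibitem{Sato}
K.~Sato.
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge University Press, Cambridge, 1999.

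\bibitem{Wat99}
T.~Watanabe.
On Bessel transforms of multimodal increasing L\'evy processes.
\emph{Japan. J. Math.}, 25:227--256, 1999.

\bibitem{Wat01}
T.~Watanabe.
Temporal change in distributional properties of L\'evy processes.
In \emph{L\'evy Processes: Theory and Applications}, pages 89--107.
Birkh\"auser, Boston, 2001.

\bibitem{Wol}
S.~J. Wolfe.
On the unimodality of infinitely divisible distribution functions.
\emph{Z. Wahrsch. verw. Gebiete}, 45:329--335, 1978.

\bibitem{Yam}
M.~Yamazato.
Unimodality of infinitely divisible distribution functions of class
$L$.
\emph{Ann. Probab.}, 6:523--531, 1978.

\end{thebibliography}

\paragraph{Correction to the statement of Lemma~\ref{lem:comparison}.}
The last term of the displayed inequality should read $t\,P*r$, as in
\eqref{eq:comparison}. That is the form which is proved and used
throughout.

\end{document}
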